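\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\N{{\mathbb N}}
\def\hC{\hat{\mathbb C}}
\def\FF{{\mathcal F}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ka{\kappa}
\def\la{\lambda}
\def\vep{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[The sharp recurrence rate]
{Rarity of rational Misiurewicz maps: the sharp recurrence rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
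Let $\psi$ be non-increasing with $\sum\psi(n)^2=\infty$. We show that for
almost every rational map of degree $d\geq2$, a critical point with positive
upper Lyapunov exponent is Collet--Eckmann, has a dense orbit, and comes within
$\psi(n)$ of each critical point at infinitely many times $n$. Nothing is
assumed about the other critical orbits, and the condition on $\psi$ is sharp.
The case of constant $\psi$ contains the theorems that Misiurewicz maps and
semi-hyperbolic maps are rare.
\end{abstract}

\maketitle

\section*{Introduction}

Misiurewicz's condition asks that critical orbits keep a fixed distance from the
critical set. D.~Sands \cite{Sa} showed that the non-hyperbolic real quadratic
maps with this property form a null set. M.~Aspenberg \cite{A1} proved the
analogue in the space $\Rat_d$ of rational maps of degree $d\geq2$. There a
Misiurewicz map is a non-hyperbolic map without parabolic cycles, such that no
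critical orbit in the Julia set accumulates at a critical point. In \cite{A2} he
extended the result to semi-hyperbolic maps, for which each critical point in the
Julia set is only required to be non-recurrent.

Both theorems of Aspenberg restrict every critical point in the Julia set, and
both concern a fixed distance. In this paper we restrict one critical point only,
we let the distance shrink with time, and we determine exactly how fast it may
shrink.

We write $J(f)$ for the Julia set and $\Crit(f)$ for the critical set. Distances,
the discs $B(z,r)$ and the derivative $|Df|$ are spherical. A \emph{rate} is a
non-increasing function $\psi:\N\to(0,\infty)$.

\begin{Def}
A critical point $c$ of $f$ is \emph{sensitive} if there are $\chi,\de>0$ such
that
\begin{equation}\label{sens}
\diam f^N(B(c,2^{-\chi N}))\geq\de
\end{equation}
for infinitely many $N$. A sensitive critical point $c$ is
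\emph{$\psi$-Misiurewicz} if for some $c'\in\Crit(f)$, possibly $c$ itself,
\[
\liminf_{n\to\infty}\frac{\dist(f^n(c),c')}{\psi(n)}>0 .
\]
\end{Def}

Our main result is as follows.

\begin{Main}\label{A}
Let $d\geq2$ and let $\psi$ be a rate. The set of maps in $\Rat_d$ with at least
one $\psi$-Misiurewicz critical point has Lebesgue measure zero if and only if
$\sum\psi(n)^2=\infty$.
\end{Main}

Thus $\psi(n)=(n\log n)^{-1/2}$ still gives a null set, while
$\psi(n)=n^{-1/2}(\log n)^{-1/2-\vep}$ does not. We deduce Theorem~\ref{A} from a
description of typical sensitive critical points. Call $c$ \emph{Collet--Eckmann}
if $\liminf\frac1n\log|Df^n(f(c))|>0$.

\begin{Main}\label{B}
Let $d\geq2$ and let $\psi$ be a rate. For almost every $f\in\Rat_d$, every
sensitive critical point $c$ and every $c'\in\Crit(f)$, the following hold.
\begin{enumerate}
\item[(i)] The point $c$ is Collet--Eckmann and its orbit is dense in $\hC$. The
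map $f$ has an absolutely continuous invariant probability measure with density
bounded away from zero.
\item[(ii)] If $\sum\psi(n)^2=\infty$, then $\liminf\dist(f^n(c),c')/\psi(n)=0$.
\item[(iii)] If $\sum\psi(n)^2<\infty$ and all critical points in $J(f)$ are
sensitive, then $\dist(f^n(c),c')/\psi(n)\to\infty$.
\end{enumerate}
\end{Main}

The closest results on rates concern the real quadratic family. There A.~Avila
and C.~G.~Moreira \cite{AM} found the critical exponent $1$ (see also \cite{GS}),
and M.~Bylund \cite{By} treated the rate $1/n$ and some slightly smaller ones. In
the complex setting, Aspenberg, Bylund and W.~Cui \cite{ABC} showed that slowly
recurrent Collet--Eckmann maps with non-empty Fatou set are density points of
hyperbolic maps; for $z^d+c$ see \cite{ALS}. F.~Bianchi and Y.~M.~He \cite{BH}
describe the critical orbits of maps that are typical for the bifurcation measure,
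which is singular with respect to Lebesgue measure.

\subsection{Examples of sensitive critical points.}
A sensitive critical point lies in the Julia set. If
$\limsup\frac1n\log|Df^n(f(c))|>0$, then $c$ is sensitive. This follows from the
Schwarz lemma, since $f(B(c,r))\supset B(f(c),r^{d+1})$ for small $r$. For a
topological Collet--Eckmann map every critical point in $J(f)$ is sensitive, by
the exponential shrinking of pullbacks \cite{PRS}.

Let $f$ be semi-hyperbolic and not hyperbolic, for instance a Misiurewicz map. By
Ma\~n\'e's theorem \cite{Ma}, $J(f)$ contains a critical point, and every compact
invariant subset of $J(f)$ without critical points is hyperbolic. On
$\Crit(f)\cap J(f)$ the relation $c'\in\overline{\{f^n(c):n\geq1\}}$ is
transitive and irreflexive. So for some $c$ this closure contains no critical
point and is hyperbolic. This $c$ is $\psi$-Misiurewicz for $\psi\equiv1$. Hence
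Theorem~\ref{A} contains the main theorems of \cite{A1} and \cite{A2}.

\begin{Rem}
One expects that for almost every $f$ all critical points in $J(f)$ are
sensitive. We do not prove this. By Theorem~\ref{B} it is equivalent to the
conjecture that almost every rational map is hyperbolic or Collet--Eckmann.
\end{Rem}

\subsection{Normalised maps and slices.}
Call $f$ \emph{generic} if its critical points are simple, no positive iterate
maps a critical point to a critical or a fixed point, and no fixed point has a
real multiplier. Almost every map is generic. Indeed, the first two conditions
fail on countably many algebraic sets, which are proper (for the second, consider
$1+\vep(z^d-1)/(z^d+1)$ with $\vep$ small), and the multiplier of a fixed point is
a non-constant algebraic function of $f$.

Let $X$ be the set of maps of degree $d$ which fix $0,1,\infty$, for which $0$ is
repelling, and which have $2d-2$ distinct critical points $c_i$ with values
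$v_i=f(c_i)\notin\{0,1,\infty\}$. Every rational map has a fixed point that is
repelling or has multiplier $1$ \cite[\S12]{Mi}. So every generic map is
conjugate to a map in $X$.

The set $X$ is a manifold of dimension $2d-2$. Its tangent vectors at $f=P/Q$ are
the functions $S/Q^2$, where $S$ is a polynomial of degree at most $2d-1$
vanishing at $0$ and $1$. Put
\[
K(z,x)=\frac{x(x-1)}{z(z-1)(z-x)},\qquad
u_i(z)=-\frac{f'(z)K(c_i,z)}{f''(c_i)} .
\]
The $u_i$ are tangent vectors, and $dv_j(u_i)=u_i(c_j)=\de_{ij}$. Hence the
critical values are local coordinates on $X$, and
$\partial_i=\partial/\partial v_i$ is the vector $u_i$. By a \emph{slice} we mean
a disc in $X$ on which only one of these coordinates varies.

The theorem that we apply on slices holds for any holomorphic family $f_t$ of
rational maps of degree $d$, with $t$ in a plane domain $\Omega$. Let
$a,b:\Omega\to\hC$ be holomorphic and put $\xi_n(t)=f_t^n(a(t))$. Write $\D(t,r)$
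for a Euclidean disc. The parameter $t$ is \emph{sensitive} if there are
$\chi,\de>0$ such that
\begin{equation}\label{psens}
\diam\xi_N(\D(t,2^{-\chi N}))\geq\de
\end{equation}
for infinitely many $N$.

\begin{Main}\label{C}
Let $\psi$ be a rate with $\sum\psi(n)^2=\infty$. For almost every sensitive
parameter $t$ with $a(t)\in J(f_t)$, the following hold.
\begin{enumerate}
\item[(a)] The orbit of $a(t)$ is dense in $\hC$, and $f_t$ has an absolutely
continuous invariant probability measure with density bounded away from zero.
\item[(b)] $\liminf\frac1n\log|D\xi_n(t)|>0$.
\item[(c)] $\dist(\xi_n(t),b(t))<\psi(n)$ for infinitely many $n$.
\end{enumerate}
\end{Main}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}, given Theorem \ref{C} and
Propositions \ref{trans} and \ref{conv}]
The assertions of Theorem~\ref{B} are invariant under conjugation. The
conjugation map $\mathrm{PSL}_2(\C)\times X\to\Rat_d$ is holomorphic between
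manifolds of the same dimension, so it takes null sets to null sets. We may
therefore consider generic maps in one coordinate polydisc of $X$, with $a=f(c)$
and $b=c'$. All the sets involved are Borel, so Fubini's theorem applies.

By Proposition~\ref{trans}, almost every generic $f$ for which $c$ is sensitive is
a sensitive parameter of one of the slices through it. Theorem~\ref{C}, applied to
the rates $\psi(n+1)/p$ with $p\in\N$, gives (ii) and all of (i) except the
Collet--Eckmann property. By the chain rule,
\[
|D\xi_{n+1}(t)|=|Df_t(\xi_n(t))|\,|D\xi_n(t)|+O(1).
\]
By (b) the relative errors are summable. As $f_t$ is generic, it follows that
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{|D\xi_n(t)|}{|Df_t^n(a(t))|}\in(0,\infty).
\end{equation}
Hence $c$ is Collet--Eckmann.

Under the hypothesis of (iii), part (i) shows that almost surely $J(f)=\hC$ and
all critical points are Collet--Eckmann. Then \eqref{ratio} and
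Proposition~\ref{conv}, for the rates $p\psi$, give (iii).

The divergent case of Theorem~\ref{A} is (ii). The convergent case follows from
(iii), because the maps all of whose critical points are Collet--Eckmann form a
set of positive measure \cite{A3,AGMV}.
\end{proof}

We keep the plan of \cite{A1}: pass to slices, expand a parameter disc to the
large scale, and hit the target after boundedly many further steps. The comparison
of space and parameter derivatives goes back to Benedicks and Carleson \cite{BC}.
Identities like \eqref{defect} below were used by Makienko \cite{Mk} and Levin
\cite{Le} for summable critical orbits, and Lemma~\ref{gap} is a quantitative form
of the familiar argument against invariant line fields \cite{McM}. The counting of
scales is in the spirit of \cite{JM} and \cite{PR}. The passage from a positive
upper exponent to an invariant measure has a phase space model in \cite{Bu}. Other
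debts are noted where they occur.

\section{Some notation and proof outline}

The statements about families are local. So we keep $t$ in a closed disc
$\Omega_0\subset\Omega$ and fix $L\geq2$ such that, near $\Omega_0$, the maps $a$
and $b$ are $L$-Lipschitz and
\[
\dist(f_s(z),f_t(w))\leq L(\dist(z,w)+|s-t|).
\]
For a given parameter we write
\[
x_n=\xi_n(t),\qquad D_n=|Df_t^n(x_0)|,\qquad d_n=\dist(x_n,\Crit(f_t)).
\]
We always take $\chi,\de\leq1$ in \eqref{sens} and \eqref{psens}. The area of a
set $E$ is $|E|$, and $C$ denotes large constants that may change from line to
line.

We use Koebe's theorem in the spherical metric. If $R$ is small, an inverse branch
of $f^n$ on $B(x,R)$ has distortion at most $C(1-s)^{-C}$ on $B(x,sR)$. This holds
because the branch omits two out of three given cycles. For $f\in X$ these can be
the fixed points $0,1,\infty$, and the constants are absolute.

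In Section~\ref{exp} we show that sensitivity gives many scales at which a disc
reaches the large scale with bounded geometry. We use this in the dynamical plane
to transfer sensitivity to the parameter space. In Section~\ref{reg} we use it in
the parameter plane to construct the invariant measure, which in turn shows that
expansion at infinitely many times forces expansion at all large times.
Section~\ref{dis} bounds the measure of close returns from above, and
Section~\ref{free} provides the lower bound.

\section{Expansion}\label{exp}

\subsection{Expansion to the large scale.}
Let $\FF_\theta$ be the set of holomorphic maps $F:\D(0,1)\to\hC$ with
\[
\diam F(\D(0,1))\leq1,\qquad \diam F(\D(0,1/2))\geq\theta .
\]
It is a compact family of non-constant maps. In particular, $F(\D(0,1/2))$
contains a disc whose radius depends only on $\theta$. We say that $\D(t,r)$ is
\emph{$\theta$-good at time $n$} if $w\mapsto\xi_n(t+rw)$ belongs to $\FF_\theta$.

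\begin{Lem}\label{good}
Given $\eta>0$ and $0<\de\leq1$, there are $\theta,r_0>0$ with the following
property. Suppose that $k_1-k_0\geq\eta N$, that $2^{-k_0}\leq r_0$, and that
$\diam\xi_n(\D(t,2^{-k_1}))\geq\de$ for some $n\leq N$. Then for at least half of
the integers $k\in[k_0,k_1)$, the disc $\D(t,2^{-k})$ is $\theta$-good at some
time $n_k<N$.
\end{Lem}

\begin{proof}
Let $T_k$ be the least $n$ with $\diam\xi_n(\D(t,2^{-k}))\geq\de$. For small $r_0$
we have $1\leq T_{k_0}\leq\dots\leq T_{k_1}\leq N$. So $T_{k+1}-T_k\leq2/\eta$ for
at least half of the $k$. For these put $n_k=T_k-1$ and
$m=T_{k+1}-n_k\leq2/\eta+1$. Then
\[
\de\leq L^m\bigl(\diam\xi_{n_k}(\D(t,2^{-k-1}))+m2^{-k}\bigr).
\]
Thus $\theta=\frac12\de L^{-2/\eta-1}$ works if $r_0$ is small.
\end{proof}

The lemma applies in the dynamical plane as well, with a constant family and
$a(t)=t$. In the parameter plane we use it in the following form, where $\theta$
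depends only on $\chi$, $\de$ and $L$.
\begin{itemize}
\item[$(*)$] If $N$ is large and satisfies \eqref{psens}, then for at least
$\chi N/6$ integers $k\in[\chi N/2,\chi N-1]$, the disc $\D(t,2^{-k})$ is
$\theta$-good at a time $n_k\leq2k/\chi$.
\end{itemize}
Note that $n_k\to\infty$ as $k\to\infty$, since each $\xi_n$ is continuous.

\subsection{The transversality condition.}
For a rational function $q$ put
\[
\|q\|=\int_\C|q|,\qquad f_*q(w)=\sum_{f(z)=w}\frac{q(z)}{f'(z)^2}.
\]
The norm is finite exactly when $q$ has simple poles and is $O(z^{-3})$ at
infinity. We have $\|f_*q\|\leq\|q\|$. The next lemma says that $q$ cannot be
nearly invariant if it has mass near a point where discs expand quickly.

\begin{Lem}\label{gap}
Let $f\in X$ be generic, let $Y\subset\C$ be bounded, and let $\eta>0$ and
$0<\de\leq1$. The following holds for all large $N$. Let $y\in J(f)\cap Y$ and
$0<\rho\leq1$ satisfy
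\[
\diam f^n(\D(y,\rho2^{-\eta N}))\geq\de\quad\text{for some }n\leq N .
\]
Let $q$ be an integrable rational function with at most $2N$ poles, none of them
in $\D(y,\rho)\setminus\{y\}$. Put $G(z)=(z-y)^jq(z)$, where $j=1$ if $y$ is a
pole and $j=0$ otherwise. Then
\[
\|q-f_*q\|\geq2^{-3\eta N}\rho^{2-j}|G(y)| .
\]
\end{Lem}

\begin{proof}
Assume that $G(y)\neq0$. The function $G$ has at most $2N$ zeros in $\C$. By
Lemma~\ref{good} there is a set $I$ of at least $\eta N/4$ integers $k$ such that
$r_k=2^{-k}$ lies in $[\rho2^{-\eta N},\rho N^{-2}]$ and
$F_k(w)=f^{n_k}(y+r_kw)$ belongs to $\FF_\theta$, with $n_k<N$.

\emph{Step 1: many inverse branches.} The iterated preimages of $0$ are dense in
the perfect set $J(f)$, and none of them is critical. So if $F\in\FF_\theta$ and
$F(0)\in J(f)$, some $f^l\circ F$ has a simple zero in $\D(0,1/2)$. By compactness
there is a disc $V$ centred at $0$ such that, for each such $F$, some $f^l\circ F$
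with $l\leq C$ has an inverse branch $h:V\to\D(0,1)$ with $|h'(0)|\geq1/C$. Let
$h_k$ be this branch for $F_k$.

Shrink $V$ so that the branch $\ga$ of $f^{-1}$ fixing $0$ is a contraction on
$V$. Choose two inverse branches of iterates of $f$ on $V$ whose images have
disjoint closures in $\frac12V$. One can take a high power of $\ga$, and the same
power followed by a branch sending $0$ to another preimage in $\frac12V$. Let $g$
run over the words of length $\lceil\log_23N\rceil$ in these two branches. By
Koebe's theorem, the points $y+r_kh_k(g(0))$ are $r_kN^{-A}$-separated for a
constant $A$, and there are at least $3N$ of them. So one of them, say $\zeta_k$,
is at distance at least $r_kN^{-A}/2$ from $y$ and from every zero of $G$.

With the corresponding $g$ and a suitable $s=O(\log N)$, put
$H_k=y+r_k\,h_k\circ g\circ\ga^s$. This is an inverse branch on $V$ of some $f^m$
with $m\leq2N$, and
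\[
H_k(0)=\zeta_k,\qquad H_k(V)\subset\D(\zeta_k,r_kN^{-A-2}),\qquad
|H_k'(0)|\geq r_kN^{-C}.
\]
On the last disc $|q'/q|\leq CN^{A+1}/r_k$, so there $q=q(\zeta_k)(1+O(1/N))$.

\emph{Step 2: choice of the scale.} We have
\[
\left|\frac{G(\zeta_k)}{G(y)}\right|
=\prod_{G(z)=0}\frac{|\zeta_k-z|}{|y-z|}
\prod_{G(x)=\infty}\frac{|y-x|}{|\zeta_k-x|},
\]
with products over the finite zeros and poles. The second product is at least
$1/2$, since $|y-x|\geq\rho$ and $|\zeta_k-y|\leq\rho N^{-2}$.

For a fixed zero $z$, consider $\log^+(|y-z|/|\zeta_k-z|)$. It vanishes if
$r_k\geq2N^A|y-z|$. It is at most $2r_k/|y-z|$ if $r_k\leq|y-z|/2$. For each of
the remaining $O(\log N)$ values of $k$ it is $O(\log N)$. So its sum over all
$k\in I$ and all zeros is $O(N\log^2N)$. As $\#I\geq\eta N/4$, there is $k\in I$
with
\begin{equation}\label{low}
|q(\zeta_k)|\geq\rho^{-j}|G(y)|e^{-C\log^2N}.
\end{equation}

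\emph{Step 3: cancellation.} Fix this $k$. Put $\Delta=\|q-f_*q\|$ and
$u=\bar q/|q|$. Since $\|q-f_*^mq\|\leq m\Delta$, we have
\[
\int\sum_{f^m(z)=w}\left(\left|\frac{q(z)}{(f^m)'(z)^2}\right|
-\re\frac{u(w)q(z)}{(f^m)'(z)^2}\right)
=\|q\|-\re\int u\,f_*^mq\leq m\Delta ,
\]
and every term of the sum is non-negative. The same holds for $m+1$. Keep only the
branches $H_k$ and $H_k\circ\ga$. With $Q_1=(q\circ H_k)(H_k')^2$ and
$Q_2=(Q_1\circ\ga)(\ga')^2$ we get
\[
\int_V\bigl(|Q_1|-\re(uQ_1)+|Q_2|-\re(uQ_2)\bigr)\leq5N\Delta .
\]
By Step 1 and Koebe's theorem, on a small disc about $0$ which does not depend on
$N$, the quotient $Q_1/Q_1(0)$ is close to $1$ and $Q_2/Q_1(0)$ is close to
$f'(0)^{-2}$. The latter number is not a positive real, because $f$ is generic. So
on that disc the integrand is at least $|Q_1(0)|/C$, whatever the value of $u$.
Hence $\Delta\geq N^{-C}r_k^2|q(\zeta_k)|$. The lemma follows from \eqref{low} and
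$r_k\geq\rho2^{-\eta N}$.
\end{proof}

If $t$ is not sensitive, then for every $\vep>0$,
\begin{equation}\label{stable}
\max_{n\leq N}\diam\xi_n(\D(t,2^{-\vep N}))\to0\qquad(N\to\infty).
\end{equation}
By the Schwarz lemma, $\max_{n\leq N}|D\xi_n(t)|\leq2^{o(N)}$. At close approaches
we need a better bound.

\begin{Lem}\label{logder}
Suppose that $b$ takes finite values, and put $g_n=\xi_n-b$. For almost every
non-sensitive $t$,
\[
|g_n'(t)|\leq2^{o(N)}\bigl(|g_n(t)|+2^{-N}\bigr),
\]
uniformly in those $n\leq N$ for which $|g_n(t)|\leq1$.
\end{Lem}

\begin{proof}
Fix a rational $\vep>0$, and cover $\Omega_0$ by a grid of squares $Q$ with side
$r=2^{-\vep N}/100$ and centres $t_Q$. Consider the pairs $(Q,n)$, $n\leq N$, for
which $|g_n|\leq2$ on $\D(t_Q,50r)$. By \eqref{stable}, for large $N$ these
include all pairs that matter for a given non-sensitive $t$.

Let $P$ be the Taylor polynomial of $g_n$ of degree $N$ at $t_Q$. On $Q$ we have
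$|g_n-P|+r|g_n'-P'|\leq2^{-N}$. If $P\neq0$, then $P'/P$ is a sum of at most $N$
terms $1/(t-t_i)$, so $\int_Q|P'/P|\leq CNr$. Thus $r|P'|\leq N^4|P|$ on $Q$
outside a set of area $CN^{-3}|Q|$. The total exceptional area over all pairs is
$O(N^{-2})$. Outside the exceptional set,
$|g_n'|\leq2^{2\vep N}(|g_n|+2^{-N})$ for large $N$. The Borel--Cantelli lemma
finishes the proof.
\end{proof}

\begin{Prop}\label{trans}
For almost every generic $f\in X$ and every sensitive critical point $c$ of $f$,
the map $f$ is a sensitive parameter, for $a=f(c)$, of one of the slices through
it.
\end{Prop}

\begin{proof}
Let $c=c_1$. Put $\la_j=1/(f^j)'(v_1)$ and $q_n=\sum_{j<n}\la_jK(\cdot,x_j)$. For
$x=x_j$ we have
\[
f_*K(\cdot,x)=\frac{K(\cdot,f(x))}{f'(x)}
+\sum_i\frac{K(c_i,x)}{f''(c_i)}K(\cdot,v_i).
\]
Indeed, both sides are integrable rational functions with the same residues
outside $\{0,1\}$, and a non-zero integrable rational function has at least three
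poles. Summing the relation
$\partial_i\xi_{j+1}=f'(x_j)\partial_i\xi_j+u_i(x_j)$ with weights $\la_{j+1}$
gives
\begin{equation}\label{value}
\la_n\partial_i\xi_n=\de_{i1}-q_n(c_i)/f''(c_i).
\end{equation}
Together these formulas give
\begin{equation}\label{defect}
q_n-f_*q_n=\la_n\Bigl(\sum_i\partial_i\xi_n\,K(\cdot,v_i)-K(\cdot,x_n)\Bigr).
\end{equation}
We use the elementary bounds $\|K(\cdot,x)\|\leq C(1+|x|^2)$ and
\[
\|K(\cdot,x)-K(\cdot,v_i)\|\leq C|x-v_i|\log\frac1{|x-v_i|}
\qquad(x\text{ near }v_i).
\]
Note also that $|\la_n|(1+|x_n|^2)\leq C/D_n$.

Suppose that $c$ is sensitive but $f$ is a non-sensitive parameter of every slice.
By Fubini's theorem we may assume that Lemma~\ref{logder} holds at $f$ in every
slice, with $b$ any critical point. Let $N$ be large and satisfy \eqref{sens}. Put
$\al=\chi/10$ and $B_j=f^{j+1}(B(c,2^{-\chi N}))$. Let $m\leq\infty$ be the least
$j$ with
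\[
D_j\geq2^{5\al N}\quad\text{or}\quad d_j\leq2^{-\al N}.
\]
The radii $s_j$ of $B_j$ about $x_j$ satisfy
$s_{j+1}\leq s_j|Df(x_j)|(1+Cs_j/d_j)$. By induction,
$s_j\leq2D_j2^{-\chi N}\leq C2^{-5\al N}$ for $j\leq\min(m,N)$. Since
$\diam B_{N-1}\geq\de$, we get $m<N-1$.

\emph{Case 1: $D_m\geq2^{5\al N}$.} By \eqref{value} and \eqref{defect},
\[
q_m(c)=f''(c)+o(1),\qquad\|q_m-f_*q_m\|\leq2^{-5\al N+o(N)}.
\]
The function $q_m$ has no pole in $\D(c,\rho)$, where $\rho=2^{-\al N}/C$.
Lemma~\ref{gap} with $y=c$ and $\eta=\al/2$ gives
$\|q_m-f_*q_m\|\geq2^{-7\al N/2}/C$, a contradiction.

\emph{Case 2: $d_m\leq2^{-\al N}$.} Let $c'$ be the critical point nearest to
$x_m$. It lies in $J(f)$, since $x_m$ does and $N$ is large. Put $r=2^{-\al N/2}$.
We use an observation of Przytycki \cite{P1}. If $x_j$ and $x_{j+k}$ lie in
$\D(c',r)$, $k\geq1$, then $f^k(\D(c',2r))$ meets $\D(c',r)$ and has diameter at
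most $CL^kr^2$. By Montel's theorem it is not contained in $\D(c',2r)$, so
$k\geq N/C$. Hence at most $M$ of the points $x_0,\dots,x_m$ lie in $\D(c',r)$,
where $M$ does not depend on $N$.

Put $\be=\al/(4M+4)$. One of the annuli
\[
r2^{-(i+1)\be N}\leq|z-c'|<r2^{-i\be N},\qquad0\leq i\leq M,
\]
contains none of these points. Let $2\rho$ be its outer radius. Its inner radius
is at least $2^{-3\al N/4}$, so it surrounds $x_m$. Let $n\leq m$ be least with
$|x_n-c'|<2\rho$. Then $|x_n-c'|<2\rho2^{-\be N}$, and $x_n$ is the only pole of
$q_{n+1}$ in $\D(x_n,\rho)$. Its residue is $\la_n$. The disc
$\D(x_n,\rho2^{-\be N/4})$ contains $B_m$. So Lemma~\ref{gap} with $y=x_n$ and
$\eta=\be/4$ gives
\begin{equation}\label{case2}
\|q_{n+1}-f_*q_{n+1}\|\geq|\la_n|\rho\,2^{-3\be N/4}.
\end{equation}

On the other hand, consider $g=\xi_n-c'$ and $v'=f(c')$ as functions on $X$. The
difference $\xi_{n+1}-v'$ is $g^2$ times a fixed holomorphic function of $g$ and
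the parameter. Therefore, at $f$,
\[
|x_{n+1}-v'|\leq C|g|^2,\qquad
|\partial_i(\xi_{n+1}-v')|\leq C|g|(|g|+|\partial_ig|).
\]
Moreover $|\la_{n+1}|\leq C|\la_n|/|g|$ and
$\sum_i\partial_iv'\,K(\cdot,v_i)=K(\cdot,v')$. So \eqref{defect} and
Lemma~\ref{logder} give
\[
\|q_{n+1}-f_*q_{n+1}\|
\leq C|\la_n|\Bigl(|g|\log\frac1{|g|}+\sum_i|\partial_ig|\Bigr)
\leq|\la_n|\rho\,2^{-\be N+o(N)}.
\]
This contradicts \eqref{case2}.
\end{proof}

\section{Regular times}\label{reg}

We return to a general family and prove parts (a) and (b) of Theorem~\ref{C}. It
suffices to treat countably many pairs $\chi,\de$. So fix one pair, and let
$\Sigma$ be the set of $t\in\Omega_0$ that are sensitive with these constants and
satisfy $a(t)\in J(f_t)$.

\subsection{The invariant measure.}

\begin{Lem}\label{acip}
Part \textup{(a)} of Theorem~\ref{C} holds for almost every $t\in\Sigma$.
\end{Lem}

\begin{proof}
Let $Q_k(t)$ be the dyadic square of side $2^{-k}$ containing $t$; only large $k$
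are considered. Call such a square $Q$ \emph{good} if the concentric disc of radius
$2^{-k}$ is $\theta'$-good at some time $n\leq2k/\chi$, and let $n(Q)$ be the
least such time. By compactness of $\FF_\theta$, we can choose $\theta'$ so that
$Q_{k+1}(t)$ is good for every $k$ given by $(*)$.

On a good square, $\xi_{n(Q)}$ is $C2^k$-Lipschitz, and its image contains a disc
$B(Q)$ from a fixed finite family. This has two consequences. First, a given time
equals $n(Q_k(t))$ for at most $C$ values of $k$. Second, for $\varphi\geq0$ the
mean of $\varphi\circ\xi_{n(Q)}$ over $Q$ is at least $C^{-1}\int_{B(Q)}\varphi$.

Let $\varphi\geq0$ be a Lipschitz function on $\hC$. On a good square of side
$2^{-k}$, let $Y_k$ be $\varphi\circ\xi_{n(Q)}$ minus its mean over $Q$. On the
other squares put $Y_k=0$. If $k<l$, then on each square of side $2^{-l}$ the
function $Y_l$ has mean zero and $Y_k$ oscillates by $O(2^{k-l})$. Hence
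$\int Y_kY_l=O(2^{k-l})$ and $\int(\sum_{k\leq p}Y_k)^2=O(p)$. The Borel--Cantelli
lemma along $p=j^2$, and the boundedness of the $Y_k$, give
$\sum_{k\leq p}Y_k(t)=o(p)$ almost everywhere.

Take $t\in\Sigma$ at which this holds for a countable dense family of such
$\varphi$. By $(*)$ there are a disc $B$ and arbitrarily large $N$ such that
$B(Q_k(t))=B$ for at least $N/C$ values $k\leq\chi N$. For these $N$,
\[
\sum_{n\leq2N}\varphi(x_n)\geq\frac NC\int_B\varphi-o(N),
\]
with $C$ independent of $\varphi$. So some limit $\nu$ of the empirical measures
of the orbit dominates a multiple of area on $B$. The measure $\nu$ is invariant
and supported on $\omega(a(t))\subset J(f_t)$. Hence $J(f_t)=\hC$, and
$f_t^l(B)=\hC$ for some $l$. By invariance, $\nu$ dominates a multiple of area on
$\hC$, and the orbit is dense. Finally, images and preimages of null sets under
$f_t$ are null, so the absolutely continuous part of $\nu$ is invariant.
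\end{proof}

Given $\ka,\sigma>0$, let $\tau_f(z)$ be the least $m\geq1$ such that $f^m$ has an
inverse branch $g$ on $B(f^m(z),2\sigma)$ with
\[
g(f^m(z))=z,\qquad\sup|Dg|\leq2^{-\ka m}/8 .
\]
If there is none, put $\tau_f(z)=\infty$. Decreasing $\ka$ or $\sigma$ does not
increase $\tau_f$. The next lemma is close to a theorem of Dobbs \cite{Do}. We
prove it by a Kac type argument, as in \cite{Pi}.

\begin{Lem}\label{kac}
Suppose that $J(f)=\hC$ and that $f$ preserves a probability measure $\nu$
equivalent to area. Then $\tau_f$ is integrable with respect to area, if $\ka$ and
$\sigma$ are small.
\end{Lem}

\begin{proof}
The map $f$ is not invertible modulo $\nu$, so $\nu$ has positive entropy. By
Ruelle's inequality, a positive proportion of its ergodic components have positive
Lyapunov exponent. For such a component, along almost every backward orbit the
inverse branches are all defined on one disc and contract exponentially. For both
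facts see \cite[\S\S11.1--11.2]{PU}.

Let $G_n(R,M)$ be the set of $z$ such that the branch of $f^{-n}$ along the orbit
of $z$ is defined on $B(f^n(z),R)$, and
\[
|Df^m(f^{n-m}(z))|\geq2^{2\ka m}/M\qquad(0\leq m\leq n).
\]
For suitable $\ka,\sigma,M$, the numbers $\nu(G_n(12\sigma,M))$ are bounded away
from zero. By absolute continuity, so are the areas of these sets.

Cover $\hC$ by finitely many discs of radius $\sigma$. If such a disc contains
$f^n(z)$ with $z\in G_n(12\sigma,M)$, then its pullback to $z$ has bounded
distortion and lies in $G_n:=G_n(4\sigma,CM)$. Hence for each $n$, the image under
$f^n$ of area on $G_n$ is at least $1/C$ times area on one of the discs. Some disc
$B$ occurs here for a set of $n$ of positive upper density.

Let $\tau_l(z)$ be the least $m\geq l$ with $z\in G_m$. If $z\in G_{n'}$ and
$n'\geq n+l$, then $\tau_l(f^n(z))\leq n'-n$. Comparing each time $n$ with
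$z\in G_n$ to the $l$-th next such time, we get for any $T>0$,
\[
\sum_{n\leq N}\mathbf 1_{G_n}(z)\min\bigl(\tau_l(f^n(z)),T\bigr)\leq l(N+T).
\]
Integrate, divide by $N$, let $N\to\infty$ and then $T\to\infty$. This gives
$\int_B\tau_l<\infty$ for every $l$. Choose $p$ with $f^p(B)=\hC$. Since
$\tau_l\circ f^p\leq\tau_{l+p}$, each $\tau_l$ is integrable on $\hC$. By Koebe's
theorem, $\tau_f\leq\tau_l$ for large $l$.
\end{proof}

\subsection{Growth of the parameter derivative.}
Call $n$ a \emph{regular time} for $t$ if $|D\xi_n(t)|\geq2^{\ka n}$ and $\xi_n$
has an inverse branch $h$ on $B(\xi_n(t),\sigma)$ with $h(\xi_n(t))=t$.

\begin{Lem}\label{pce}
Part \textup{(b)} of Theorem~\ref{C} holds for almost every $t\in\Sigma$.
\end{Lem}

\begin{proof}
Let $\ka<\chi/2$ and let $\sigma$ be small. By compactness of $\FF_\theta$, each
disc $\D(t,2^{-k})$ in $(*)$ with $k$ large contains a disc of radius $2^{-k}/C$
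of parameters for which $n_k$ is regular. So for any $n_0$, no point of $\Sigma$
is a density point of the set of parameters without a regular time beyond $n_0$.
Hence almost every $t\in\Sigma$ has infinitely many regular times.

By Lemmas~\ref{acip} and \ref{kac}, it suffices to consider, for small rational
$\ka,\sigma$ and $M\in\N$, the set
\[
E=\Bigl\{t\in\Sigma:\int_{\hC}\tau_{f_t}\leq M\Bigr\}.
\]
Define $\vep$ by $L^\vep=2^{\ka/3}$. Let $n$ be large and put $r=2^{-\ka n}$.

We claim that if $n$ is regular for $t$, $|t'-t|<r$ and
$m=\tau_{f_{t'}}(\xi_n(t))\leq\vep n$, then $n+m$ is regular for $t$. Let $h$ and
$g$ be the two inverse branches, and put $w=f_{t'}^m(\xi_n(t))$. The image of $g$
lies in $B(\xi_n(t),\sigma/2)$, and $h$ maps this disc into $\D(t,Cr)$ by Koebe's
theorem. For $s\in\D(t,Cr)$, the maps $f_s^m$ and $f_{t'}^m$ differ by at most
$CmL^mr=o(1)$. So $\xi_{n+m}\circ h\circ g$ is $o(1)$-close to the identity on
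$B(w,2\sigma)$, and it sends $w$ to $\xi_{n+m}(t)$. It therefore has an inverse on
$B(\xi_{n+m}(t),\sigma)$, and its derivative at $w$ is at least $1/2$. This proves
the claim.

Let $A_n$ be the set of $t\in E$ for which $n$ is regular, no time in
$(n,n+\vep n]$ is regular, and $E$ fills at least half of $\D(t,r)$. Fix $t'$ and
$z\in\hC$. For the points $t\in A_n\cap\D(t',r)$ with $\xi_n(t)=z$, the sets
$h(B(z,\sigma/2))$ are disjoint, lie in $\D(t',Cr)$, and have area at least
$|D\xi_n(t)|^{-2}/C$. By change of variables, for every Borel set $Z\subset\hC$,
\[
|\{t\in A_n\cap\D(t',r):\xi_n(t)\in Z\}|\leq Cr^2|Z| .
\]
By the claim, $\xi_n$ maps all of $A_n\cap\D(t',r)$ into
$Z=\{\tau_{f_{t'}}>\vep n\}$. Integrating over $t'\in E$, we obtain
\[
\frac{\pi r^2}2|A_n|\leq\int_E|A_n\cap\D(t',r)|\,dt'
\leq Cr^2\int_E|\{\tau_{f_{t'}}>\vep n\}|\,dt' .
\]
The definition of $E$ now gives $\sum|A_n|<\infty$.

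By the Borel--Cantelli lemma and the density theorem, for almost every $t\in E$
and every large $n$ there is a regular time in $[n,n+\vep n]$. Since
$|D\xi_{j+1}|\leq L(|D\xi_j|+1)$, this gives
$2^{\ka n}\leq L^{\vep n}(|D\xi_n(t)|+\vep n)$. Hence $|D\xi_n(t)|\geq2^{\ka n/2}$
for all large $n$.
\end{proof}

\section{Distortion and close returns}\label{dis}

In this section the family is a slice of $X$, and $a$ is a critical value.

\begin{Prop}\label{conv}
Let $\sum\psi(n)^2<\infty$. For almost every $t$ such that \eqref{ratio} holds and
all critical points of $f_t$ are Collet--Eckmann, we have $d_n\geq\psi(n)$ for all
large $n$.
\end{Prop}

These parameters are covered by countably many compact sets $E$ on which, for
fixed $\ka$, $C_0$ and $n_0$,
\[
|Df_t^n(v)|\geq2^{\ka n}/C_0\quad(n\geq0),\qquad
|D\xi_n(t)|\geq D_n/C_0\quad(n\geq n_0),
\]
where $v$ is any critical value. Fix such a set. We may assume that $n_0$ is
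large.

Let $R_*$ be a small number, to be chosen at the end; the constants $C$ do not
depend on it. For $t\in E$, let $R_n=R_n(t)$ be the largest $R\leq R_*$ such that
the branch of $f_t^{-n}$ sending $x_n$ to $x_0$ is defined on $B(x_n,R)$. Let
$H_j$ be the branch on this disc that sends $x_n$ to $x_j$.

\begin{Lem}\label{pardisc}
There is $\vep>0$, independent of $R_*$, with the following property. Let
$t\in E$, $n\geq n_0$ and $d_n<R_*$, and let $c'$ be the critical point nearest to
$x_n$. Then on $\D(t,5\vep R_n/D_n)$ the function $g=\xi_n-c'$ is injective,
$|g'|$ is comparable to $D_n$, and $|g(s)|$ is comparable to $d_n(s)$.
\end{Lem}

\begin{proof}
Let $|s-t|<\vep_1R_n/D_n$. Put $y_{-1}=x_n$ and $y_j=f_t^{n-j}(\xi_j(s))$. For
small $\vep_1$ we show by induction that
\[
\xi_j(s)\in H_j(B(x_n,R_n/4)),\qquad\dist(y_j,y_{j-1})\leq C\vep_1R_n/D_j .
\]
The point $\xi_j(s)$ is within $L|s-t|$ of $f_t(\xi_{j-1}(s))$, or of $x_0$ if
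$j=0$, and that point lies in $H_j(B(x_n,R_n/4))$. By Koebe's theorem,
$H_j(B(x_n,R_n/2))$ contains the disc of radius $R_nD_j/(CD_n)$ about it, and
there $|Df_t^{n-j}|\leq CD_n/D_j$. Since $D_j\geq1/C_0$, this disc contains
$\xi_j(s)$, and the second assertion follows. The first then follows from
$\sum1/D_j\leq C$.

For $j=n$ we get $|g(s)-g(t)|\leq CR_n$. Also $|g'(t)|\geq D_n/C$. By Cauchy's
estimates, $|g'(t)|\leq CD_n$ and $|g'-g'(t)|\leq|g'(t)|/2$ on
$\D(t,5\vep R_n/D_n)$ for small $\vep$. The last claim holds because $\xi_n(s)$
stays near $c'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{conv}]
For $u>0$, let $m_n(u)$ be the area of the union of the \emph{small discs}
\[
\D(t,\vep\min(u,R_n)/D_n),\qquad t\in E,\quad d_n(t)<u .
\]
We prove by induction on $n$ that $m_n(u)\leq Mu^2$ for all $u$. The proposition
then follows from the Borel--Cantelli lemma. For large $M$ the bound is trivial if
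$u\geq R_*/2$. It is also trivial if $n<n_0$, because then $d_n$ is bounded below
on $E$. So let $n\geq n_0$ and $u<R_*/2$.

For $t\in E$ with $d_n<u$, put $R=\max(u,R_n)$ and define $i\geq0$ by
$2^iu\leq R<2^{i+1}u$. Call $\D(t,\vep R_n/D_n)$ the \emph{big disc} of $t$. For
any collection of parameters with the same $i$,
\begin{equation}\label{vitali}
\Bigl|\bigcup\text{small discs}\Bigr|
\leq C4^{-i}\Bigl|\bigcup\text{big discs}\Bigr| .
\end{equation}
This is clear for $i=0$. For $i\geq1$, Lemma~\ref{pardisc} shows that the small
discs lie in $\{s:d_n(s)<Cu\}$, and that this set has relative area at most
$C4^{-i}$ in the five-fold enlargement of each big disc. So \eqref{vitali} follows
from Vitali's covering lemma. In particular, the parameters with $R\geq R_*/2$
contribute at most $C(u/R_*)^2$ to $m_n(u)$.

Suppose that $R<R_*/2$. Then the branch of $f_t^{-n}$ does not extend to
$B(x_n,2R)$. We use Przytycki's shrinking neighbourhoods \cite{P2}. Put
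$U_k=B(x_n,2R(1+1/k))$. Let $k\in[1,n]$ be least such that the branch of
$f_t^{-k}$ along the orbit does not extend to $U_k$, and put $j=n-k$. Let $W$ be
the image of $U_k$ under the branch of $f_t^{-(k-1)}$. For $k\geq2$ this branch is
defined on $U_{k-1}$, so in all cases its distortion on $U_k$ is at most $Ck^C$.

The component of $f_t^{-1}(W)$ containing $x_j$ contains a critical point. Let
$v\in W$ be its value. The point $f_t^{k-1}(v)\in U_k$ is within $5R$ of the
critical set, so
\[
2^{\ka k}/C_0\leq|Df_t^k(v)|\leq CR\,|Df_t^{k-1}(v)|\leq CRL^k .
\]
It follows that $k\geq C^{-1}\log(1/R)-C$ and
$\diam W\leq Ck^CR^22^{-\ka k}$. As the critical points are simple,
\[
d_j<u':=C2^iu\,2^{-\ka k/3}.
\]
If $R_*$ is small, then $k$ is large and $u'\leq R_*$.

The set $H_j(B(x_n,R_n))$ contains the disc of radius $R_nD_j/(CD_n)$ about $x_j$.
It contains no critical point, and the branch of $f_t^{-j}$ is defined on it.
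Hence this radius is at most $d_j<u'\leq R_*$, and so also at most $R_j$. That is,
\[
R_n/D_n\leq C\min(u',R_j)/D_j .
\]
Thus the big disc of $t$ lies in a bounded enlargement of one of the discs that
define $m_j(u')$. By Vitali's lemma, the big discs with given $i$ and $k$ cover an
area of at most $Cm_{n-k}(u')\leq CM(u')^2$.

Combining this with \eqref{vitali} and the lower bound for $k$, we get
\[
m_n(u)\leq C\frac{u^2}{R_*^2}+CMu^2\sum_{i:\,2^iu<R_*}(2^iu)^{1/C}
\leq\bigl(CR_*^{-2}+CR_*^{1/C}M\bigr)u^2 .
\]
Choose $R_*$ so that $CR_*^{1/C}\leq1/2$, and then $M$ large. This closes the
induction.
\end{proof}

\section{The free period}\label{free}

The family is again arbitrary. Once a disc is good, a bounded number of further
iterates brings part of it to the target.

\begin{Lem}\label{hit}
Let $J(f_t)=\hC$ and $\theta>0$. There are $l$ and $C$ with the following
property. If $r$ is small, $\D(t,r)$ is $\theta$-good at time $n$, and
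$0<\eta\leq1$, then $\D(t,r)$ contains a disc of radius $\eta r/C$ on which
$\dist(\xi_{n+l},b)<\eta$.
\end{Lem}

\begin{proof}
Choose $l$ such that $f_t^l(F(\D(0,1/2)))=\hC$ for all $F\in\FF_\theta$. As
$r\to0$, the maps $w\mapsto\xi_{n+l}(t+rw)$ approach the compact family
$f_t^l\circ\FF_\theta$ of non-constant maps, and $b(t+rw)\to b(t)$. By Hurwitz's
theorem, $\xi_{n+l}=b$ at some point of $\D(t,3r/4)$ if $r$ is small. Both
functions are $(C/r)$-Lipschitz on $\D(t,7r/8)$.
\end{proof}

The discs obtained at different scales need not be independent. The following
variant of Marcinkiewicz's lemma on the distance function
\cite[Ch.~I, \S2]{St} makes independence unnecessary.

\begin{Lem}\label{holes}
Let $E\subset\C$ be compact and let $\eta_k\in(0,1]$ be non-increasing. For
$t\in E$, let $I(t)$ be the set of $k\geq1$ such that $\D(t,2^{-k})$ contains a
disc of radius $\eta_k2^{-k}$ disjoint from $E$. Then
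$\sum_{k\in I(t)}\eta_k^2<\infty$ for almost every $t\in E$.
\end{Lem}

\begin{proof}
Put $\rho_k=\eta_k2^{-k}$. Let $V_k$ be the set of points whose Euclidean distance
to $E$ lies in $(2\rho_k/3,4\rho_k/3)$. Since $\rho_{k+1}\leq\rho_k/2$, these sets
are disjoint, so $\sum|V_k|<\infty$. If $k\in I(t)$, some $s\in\D(t,2^{-k})$ is at
distance exactly $\rho_k$ from $E$, and then
$\D(s,\rho_k/3)\subset V_k\cap\D(t,2^{1-k})$. Hence
\[
\sum_{k\in I(t)}\eta_k^2\leq\frac9\pi\sum_k4^k|V_k\cap\D(t,2^{1-k})| .
\]
The integral of the right side over $t\in\C$ equals $36\sum|V_k|$.
\end{proof}

\section{Conclusion and proof of Theorem \ref{C}}

Parts (a) and (b) are Lemmas~\ref{acip} and \ref{pce}. For (c) we may assume that
$\psi\leq1$. Fix $n_0$ and consider the compact set
\[
E=\{t\in\Omega_0:\dist(\xi_n(t),b(t))\geq\psi(n)\text{ for all }n\geq n_0\}.
\]
It suffices to show that the points of $E$ which satisfy (a) and (b) form a null
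set. Let $t$ be such a point. By (a), $J(f_t)=\hC$. By (b) and the Schwarz lemma,
there is $\chi\leq1$ such that \eqref{psens} holds with $\de=1$ for \emph{all}
large $N$.

Apply $(*)$ with $N=2^j$. For every large $j$ there are at least $\chi2^j/6$
integers $k\in[\chi2^{j-1},\chi2^j)$ such that $\D(t,2^{-k})$ is $\theta$-good at
a time $n_k\in[n_0,2k/\chi]$. By Lemma~\ref{hit}, each of these discs contains a
disc of radius $\psi(n_k+l)2^{-k}/C$ disjoint from $E$. If the integer $p$ is
large, this radius is at least $\eta_k2^{-k}$, where $\eta_k=\psi(pk)/p$. For this
sequence and some $j_0$,
\[
\sum_{k\in I(t)}\eta_k^2
\geq\frac{\chi}{6p^2}\sum_{j\geq j_0}2^j\psi(p2^j)^2=\infty,
\]
by Cauchy's condensation test. So $t$ lies in the exceptional set of
Lemma~\ref{holes} for one of the countably many sequences $(\psi(pk)/p)_k$. This
completes the proof of Theorem~\ref{C}, and with it the proofs of Theorems~\ref{A}
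and \ref{B}. \qed

\end{document}
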